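\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\vspace{0.7cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.3cm}\noindent\ignorespaces}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf PHOTON CONDENSATION IN AN OSCILLATING PLASMA: STABILITY FOR ALL TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
{\small The Kompaneets equation for photons scattered by a long Langmuir wave is studied without linearization. We prove that the mass of the Zel'dovich--Levich condensate is a Lipschitz function of the history of the electron energy, with a constant independent of time. A wave of amplitude $\mu$ thus changes it by $O(\mu^2)$, and this order is exact. A sustained wave of any amplitude drives the photons to a periodic spectrum. When the photons act back on the plasma, the wave is damped and the spectrum tends to a Bose--Einstein law. Planck radiation then still condenses if $T_{\rm ph}/T_e>1+\mu^2/3$.}

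\head{Introduction}
Under Compton scattering by non-relativistic Maxwellian electrons of temperature $T_e$, an isotropic photon occupation number $n$ obeys the Kompaneets equation~\cite{KO}
\begin{equation}\label{ko}
\partial_t n=\frac1{x^2}\,\partial_x\left[x^4\left(\partial_x n+n+n^2\right)\right],\qquad x=\frac{\hbar\omega}{kT_e}.
\end{equation}
The unit of time is $(mc^2/kT_e)(l/c)$, with $l$ the Thomson mean free path. Emission and absorption are left out.

Zel'dovich and Levich~\cite{ZL} kept only the term $n^2$, which gives a Burgers equation for $x^2n$. They found that a Planck spectrum with $T_{\rm ph}>T_e$ sends a flux of photons into $x=0$ after a finite time, and interpreted this as Bose condensation. Escobedo, Herrero and Vel\'azquez~\cite{EHV} proved that the full equation~(\ref{ko}) has unique global solutions and that such a flux can appear. Following work on a simplified model~\cite{LLP}, Ballew, Iyer, Levermore, Liu and Pego~\cite{BILLP} established an $L^1$ contraction, a one-sided slope bound, a formula for the photon loss, and convergence to a Bose--Einstein spectrum. These theorems concern electrons at rest with a fixed temperature. The proof of convergence uses a free energy, which is no longer monotone when the plasma oscillates.

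Erochenkova and Chandre~\cite{EC1,EC2} asked what happens to the condensation when the electrons carry a long plasma wave. They linearized about a solution of Eq.~(\ref{ko}) and made approximations suited to small $x$. Their correction behaves as $x^{-3}$ at large times~\cite{EC1}, or diverges faster than the background at the condensation time~\cite{EC2}. They concluded that the Zel'dovich--Levich solution may be unstable near $x=0$.

We treat this question in the nonlinear equation, for large data and for all times. Theorem~\ref{T1}, the main result, shows that the condensate mass and the spectrum are stable uniformly in time. Theorem~\ref{T2} gives the final state under a sustained wave. Theorem~\ref{T3} does the same for the closed system of photons, electrons and wave. The models are obtained by the usual physical approximations, and all statements about their solutions are proved.

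\head{Vlasov plasma oscillations}
We measure temperatures in units of $T_e$ and the electron momentum $\mathbf p$ in units of $(mkT_e)^{1/2}$. At infinite wavelength the Vlasov--Amp\`ere equations are solved exactly by a displaced Maxwellian,
\[
f=f_0(\mathbf p-v(t)\mathbf e_1),\qquad v(t)=\mu\sin\Omega t ,
\]
where $\Omega$ is the Langmuir frequency in our units. The term $v\,p_1f_0$ of first order in $\mu$ is the perturbation used in~\cite{EC1,EC2}.

As in those papers, we take the radiation to be homogeneous and isotropic. The scattering rate, summed over photon directions, is then invariant under rotations of $\mathbf p$. Since $p_1f_0$ has zero angular average, the first-order source term of~\cite{EC1,EC2} vanishes. The wave enters through the Doppler term, in which the temperature is replaced by one third of the mean of $|\mathbf p|^2$ (see Psaltis and Lamb~\cite{PL}). For $u=x^2n$ this gives
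\begin{equation}\label{main}
u_t=\partial_xJ_\theta[u],\qquad J_\theta[u]=\theta(t)\,(x^2u_x-2xu)+x^2u+u^2,
\end{equation}
with
\begin{equation}\label{wave}
\theta(t)=1+\frac{\mu^2}{3}\sin^2\Omega t .
\end{equation}
For a constant $T>0$, the non-negative solutions of the ordinary differential equation $J_T[u]=0$ on $(0,\infty)$ are zero and
\[
B_{T,\alpha}=\frac{x^2}{e^{x/T+\alpha}-1},\qquad \alpha\ge0 .
\]
The Planck spectrum $B_{T,0}$ has photon number $2\zeta(3)T^3$ and energy $\pi^4T^4/15$.

From now on $\theta$ is any Lipschitz function with values in a fixed interval $[\theta_-,\theta_+]\subset(0,\infty)$. Take $0<b\le\min\{1,1/(2\theta_+)\}$, and choose $K_0$ so that
\begin{equation}\label{K0}
1+4x-\tfrac12bx^2\le 2bK_0e^{-bx}\qquad(x>0).
\end{equation}
For $K\ge K_0$ put $S(x)=Ke^{-bx}$ and
\[
\U=\{u:\ 0\le u\le S,\quad u_x\ge -S\ \text{ in the sense of distributions}\}.
\]
A spectrum is {\it admissible} if it lies in $\U$ for some $b$ and $K$. This includes every $B_{T,\alpha}$ and every non-negative Lipschitz function of bounded support. Constants $C,C_1,\dots$ depend only on $\theta_\pm$, $b$ and $K$. They depend neither on time nor on the Lipschitz constant of $\theta$. The norm $\|\cdot\|$ is that of $L^1(0,\infty)$. We write
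\begin{gather*}
W(x,t)=\int_x^\infty u\,dx',\qquad N=W(0,t),\qquad M(t)=N(0)-N(t),\\
E=\int_0^\infty xu\,dx=\int_0^\infty W\,dx,\qquad Q=\int_0^\infty(x^2u+u^2)\,dx .
\end{gather*}
Thus $M$ is the mass of the condensate.

Elements of $\U$ satisfy $\int(1+x^2)|u_x|\le C$. Hence they have a limit at $x=0$, they satisfy $\|J_\theta[u]\|\le C$, and $\U$ is compact in $L^1$. The set $\U$ is also convex and closed under maxima and minima. Comparing $u-\tilde u$ with its average over $[x,x+r]$ gives $\|u-\tilde u\|\le Cr+2\|W-\tilde W\|/r$ for every $r>0$, and so
\begin{equation}\label{interp}
\|u-\tilde u\|^2\le C\|W-\tilde W\|\qquad(u,\tilde u\in\U).
\end{equation}

A {\it solution} of Eq.~(\ref{main}) is a continuous curve in $\U\subset L^1$ that satisfies the equation classically for $x,t>0$. No condition is imposed at $x=0$. The first lemma carries the basic facts of~\cite{EHV,BILLP} over to variable $\theta$. We use the notation
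\[
D=x^2\partial_x^2-2x\partial_x,\qquad \R[V]=V_t-\theta DV-x^2V_x+V_x^2 .
\]

\begin{lemma}\label{L1}
{\rm(i)} Each $u(0)\in\U$ gives a unique global solution, and it satisfies $u\le\max\{K_0,Ke^{-t}\}e^{-bx}$.

{\rm(ii)} For two solutions, $\int(u-\tilde u)_+dx$ is non-increasing. If $u(0)$ and $\tilde u(0)$ are not ordered, then $\|u(t)-\tilde u(t)\|<\|u(0)-\tilde u(0)\|$ for $t>0$.

{\rm(iii)} One has $\R[W]=0$, $\ \dot N=-u(0,t)^2$, $\ \dot E=4\theta E-Q$, and $\|u(t)-u(t')\|^2\le C|t-t'|$.
\end{lemma}

\noindent{\it Proof.} We first solve on $(1/j,j)$ with $u_x+bu=0$ at both ends. The initial data are smooth elements of $\U$ that vanish near $1/j$, equal $S$ near $j$, and tend to $u(0)$. They are obtained by averaging $u(0)$ to the right and using increasing cutoffs.

The functions $0$ and $S_\kappa=\kappa e^{-bx}$ satisfy the boundary condition. For $\kappa\ge K_0$, Eq.~(\ref{K0}) and $b\theta\le1/2$ give
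\[
\partial_xJ_\theta[S_\kappa]=S_\kappa\left(\theta b^2x^2-bx^2-2\theta+2x-2bS_\kappa\right)\le-S_\kappa .
\]
The maximum principle gives the bound in (i), and the classical theory~\cite[Ch.~V]{LSU} gives a global solution. Its slope $q=u_x$ obeys
\[
q_t=\theta(x^2q_{xx}+2xq_x-2q)+(x^2+2u)q_x+4xq+2u+2q^2 .
\]
At $q=-S$ the right side is at least $S(\frac12bx^2-4x+2S)\ge0$. On the boundary $q=-bu\ge-S$. Hence $q\ge-S$ everywhere. The approximations are therefore dominated by $S$, bounded in variation, and have fluxes bounded in $L^1$. A subsequence converges in $L^1$, locally uniformly in $t$. The limit is classical by interior parabolic estimates.

Let $\chi$ be smooth and non-decreasing, zero on $[0,1]$ and one on $[2,\infty)$. Put $\chi_j(x)=\chi(jx)(1-\chi(x/j))$. The difference $d=u-\tilde u$ solves
\[
d_t=\partial_x\left[\theta x^2d_x+(x^2-2\theta x+u+\tilde u)d\right],
\]
so Kato's inequality gives
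\[
\frac{d}{dt}\int\chi_jd_+\le\int d_+\left[\theta(x^2\chi_j')'-(x^2-2\theta x+u+\tilde u)\chi_j'\right].
\]
Near zero, the term with $u+\tilde u$ is non-positive and the others are $O(1/j)$. Near infinity all terms are exponentially small. This proves the first part of (ii), and uniqueness.

Let $u^+$ and $u^-$ start from the maximum and the minimum of $u(0)$ and $\tilde u(0)$. If these data are not ordered, the strong maximum principle gives $u^+>\max\{u,\tilde u\}$ for $t>0$. Then
\[
\|u(t)-\tilde u(t)\|<\|u^+(t)-u^-(t)\|\le\|u(0)-\tilde u(0)\| .
\]

Testing Eq.~(\ref{main}) with $\chi_j$ gives the formula for $\dot N$. Integrating it over $(x,\infty)$ gives $W_t=-J_\theta[u]$, which is $\R[W]=0$. The last two claims follow by integrating once more and using Eq.~(\ref{interp}).\eop

\begin{lemma}\label{L2}
Let $V$ be bounded and continuous for $x>0$, $t\ge0$, of class $C^{2,1}$ for $t>0$, and tend to zero as $x\to\infty$ uniformly in $t$. Suppose that $\R[V]\le0$ and $V_x\le cx$ for some $c\ge0$. Then every solution satisfies $V-W\le\sup_x(V-W)_+|_{t=0}$.
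\end{lemma}

\noindent{\it Proof.} The function $F=V-W$ satisfies $F_t\le\theta DF+aF_x$, where $a=x^2-V_x+u\ge-cx$. The function $\psi=\ln(1+1/x)+(3\theta_++c+1)t$ satisfies $\psi_t>\theta D\psi+a\psi_x$. So for $\epsilon>0$, the difference $F-\epsilon\psi$ has no maximum with $x,t>0$ on a bounded time interval. It tends to $-\infty$ as $x\to0$, and its upper limit as $x\to\infty$ is at most zero. Let $\epsilon\to0$.\eop

For example, let $V$ be the tail integral of $B_{\theta_-,0}$. Then $\R[V]=(\theta-\theta_-)x^4\partial_x(B_{\theta_-,0}/x^2)\le0$, and therefore
\begin{equation}\label{floor}
N(t)\ge2\zeta(3)\theta_-^3-\sup_x\,\bigl(V(x)-W(x,0)\bigr)_+ .
\end{equation}
The right side is positive unless $u(0)=0$.

\head{Stability of photon condensation}
We compare two plasmas in a norm that is small both for weak and for fast oscillations:
\[
|g|_t=\sup\left\{\Bigl|\int_{t_1}^{t_2}g\,dt'\Bigr|:\ 0\le t_1\le t_2\le t,\ \ t_2-t_1\le1\right\}.
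\]

\begin{theorem}\label{T1}
Let $u$ and $\tilde u$ solve Eq.~(\ref{main}) with coefficients $\theta$ and $\tilde\theta$ and with the same initial spectrum in $\U$. Then, for all $t\ge0$,
\begin{equation}\label{stab}
|M(t)-\tilde M(t)|+\|W(t)-\tilde W(t)\|+\|u(t)-\tilde u(t)\|^2\le C\,|\theta-\tilde\theta|_t .
\end{equation}
\end{theorem}

The proof turns $\tilde W$ into a subsolution of the equation for $W$. We smooth it with the Doppler kernel of Zel'dovich and Sunyaev~\cite{ZS}, whose width is varied in time so as to absorb $\theta-\tilde\theta$. That smoothing a solution of a convex Hamilton--Jacobi equation gives a subsolution is an idea known from Krylov's work~\cite{Kr}. Here we also use the strict gain in Jensen's inequality, together with a stationary barrier, to keep the error from growing in time.

\medskip\noindent{\it Proof.} Fix a final time and let $\delta$ be the value of $|\theta-\tilde\theta|_t$ at that time. The left side of Eq.~(\ref{stab}) is bounded, so we may assume that $\delta$ is positive and small.

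\smallskip{\it Step 1: smoothing.} Let $g=\theta-\tilde\theta$, extended by zero to $t<0$, and set
\[
\bar g(t)=\int_{t-1}^tg\,dt',\qquad s(t)=2\delta+\int_0^1dr\int_{t-r}^tg\,dt' .
\]
Then $|\bar g|\le\delta\le s\le3\delta$ and $\dot s=g-\bar g$. Let $Z$ be a standard Gaussian variable, let $\lambda=\exp(\sqrt{2s}\,Z-3s)$, and denote averages over $Z$ by $\av{\cdot}$. For each fixed $k$,
\begin{equation}\label{mom}
\begin{gathered}
\av{\lambda^k}=e^{k(k-3)s},\qquad\av{\lambda^k\ln\lambda}=(2k-3)s\,e^{k(k-3)s},\\
\av{\lambda^k(\lambda-1)^2}+\av{\lambda^k\ln^2\lambda}=O(s).
\end{gathered}
\end{equation}
Define
\[
V(x,t)=\av{\tilde W(\lambda x,t)},\qquad Y=\tilde u(\lambda x,t),\qquad \bar u=-V_x=\av{\lambda Y}.
\]
Both $V$ and $\bar u$ are at most $C(1+x)^{-3}$.

In the variable $y=\ln x$ one has $D=\partial_y^2-3\partial_y$, so $V=e^{sD}\tilde W$. From $\tilde W_t=\tilde\theta D\tilde W-x^2\tilde u-\tilde u^2$ we obtain
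\[
V_t=(\theta-\bar g)DV-x^2\av{\lambda^2Y}-\av{Y^2}.
\]
Also $V_y=-x\av{\lambda Y}$. Gaussian integration by parts gives $V_{yy}=-x\av{\lambda YZ}/\sqrt{2s}$, and hence
\[
DV=-\frac{x}{2s}\av{\lambda Y\ln\lambda}+\frac32x\bar u .
\]
Combining these formulas,
\begin{equation}\label{res}
\R[V]=x\av{\lambda mY}-\frac32\,\bar g\,x\bar u+\bar u^2-\av{Y^2},\qquad m=\frac{\bar g}{2s}\ln\lambda-x(\lambda-1).
\end{equation}

We also need a one-sided bound on $V-\tilde W$. Since $\tilde W_{xx}\le S$, Taylor's formula gives
\[
\tilde W(\lambda x)-\tilde W(x)\le(1-\lambda)x\tilde u(x)+\tfrac12(\lambda-1)^2x^2S(\min\{1,\lambda\}x).
\]
Averaging with Eq.~(\ref{mom}) and $S(z)\le C(1+z)^{-5}$, we find at every time
\begin{equation}\label{one}
V-\tilde W\le C_0\,\delta\,(1+x)^{-3}.
\end{equation}

\smallskip{\it Step 2: the residual.} We claim that
\begin{equation}\label{claim}
\R[V]\le C_1\delta\,(\rho+\bar u^2),\qquad\rho(x)=x^2(1+x)^{-4}.
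\end{equation}
Write $Y=e^{2s}\bar u\lambda+Y_\perp$. Since $\av{\lambda^2}=e^{-2s}$, we have $\av{\lambda Y_\perp}=0$ and
\begin{equation}\label{gain}
\av{Y^2}=e^{2s}\bar u^2+\av{Y_\perp^2}\ge\bar u^2+\av{Y_\perp^2}.
\end{equation}
Note that $|\bar g|/(2s)\le1/2$. There are two cases.
\begin{itemize}
\item Let $x\le1$. By Eq.~(\ref{mom}), $\av{\lambda^2m}$ and $\av{\lambda^2m^2}$ are $O(s)$. Therefore
\[
x\av{\lambda mY}\le xe^{2s}\bar u\av{\lambda^2m}+\av{Y_\perp^2}+\tfrac14x^2\av{\lambda^2m^2}
\le\av{Y_\perp^2}+C\delta(x\bar u+x^2).
\]
The term $\av{Y_\perp^2}$ is cancelled in Eq.~(\ref{res}) by Eq.~(\ref{gain}). This leaves $\R[V]\le C\delta(x^2+\bar u^2)$.

\item Let $x\ge1$ and put $\Delta=Y-\tilde u(x)$. For $\lambda\ge1/2$ we have $|\ln\lambda|\le2|\lambda-1|$, so $-2x\le m/(\lambda-1)\le0$. The slope bound gives $(\lambda-1)\Delta\ge-(\lambda-1)^2xS(x/2)$. Thus
\[
m\Delta\le2(\lambda-1)^2x^2S(x/2).
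\]
For $\lambda<1/2$ we use $|m|\le x/\lambda$, $|\Delta|\le S(\lambda x)$ and $1\le4(\lambda-1)^2$. In both ranges,
\[
m\Delta\le C(\lambda-1)^2(1+\lambda^{-6})x^{-3}.
\]
Moreover $\av{\lambda m}=-\bar ge^{-2s}/2$, because $\av{\lambda^2}=\av{\lambda}$. It follows that
\[
x\av{\lambda mY}=x\tilde u(x)\av{\lambda m}+x\av{\lambda m\Delta}\le C\delta x^{-2}.
\]
With Eq.~(\ref{gain}) and $\bar u\le Cx^{-3}$, this gives $\R[V]\le C\delta x^{-2}$.
\end{itemize}
This proves Eq.~(\ref{claim}).

\smallskip{\it Step 3: a stationary barrier.} Let $\chi_0$ be smooth, equal to one on $[0,\theta_-/2]$ and zero for large $x$. Put
\[
h(x)=\int_x^\infty z^2w(z)\,dz,\qquad w(x)=\frac{\Lambda}{(12\theta_++x)^6}-\frac{2\chi_0(x)}{\theta_-x}.
\]
Then $\theta Dh+x^2h'=-x^4(\theta w'+w)$. The first term of $w$ contributes at least $\frac12\Lambda(12\theta_++x)^{-6}$ to $\theta w'+w$. The second contributes at least $x^{-2}$ on $(0,\theta_-/2]$, and is bounded with bounded support beyond that interval. So we can fix $\Lambda$ large enough that, for all $\theta\in[\theta_-,\theta_+]$,
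\begin{equation}\label{bar}
\theta Dh+x^2h'\le-\rho,\qquad 1\le(1+x)^3h\le C,\qquad h'^2\le C_2\rho ,
\end{equation}
with some $C_2\ge1$.

Set $\epsilon=\max\{C_0,2C_1\}\delta$ and $\eta=4C_2\epsilon$, and take $\delta$ so small that $\eta<1$. For $V_1=(1-\eta)V-\epsilon h$,
\[
\R[V_1]=(1-\eta)\left(\R[V]-\bar u^2\right)+\epsilon(\theta Dh+x^2h')+\left((1-\eta)\bar u+\epsilon h'\right)^2 .
\]
By Young's inequality, the last square is at most $(1-\eta)(1-\eta/2)\bar u^2+2\epsilon^2h'^2/\eta$. Eqs.~(\ref{claim}) and~(\ref{bar}) then give
\[
\R[V_1]\le(1-\eta)\left(C_1\delta-\tfrac12\eta\right)\bar u^2+\left(C_1\delta-\tfrac12\epsilon\right)\rho\le0 .
\]

\smallskip{\it Step 4: comparison.} By Eq.~(\ref{one}), $V_1\le\tilde W=W$ at $t=0$. Also $\partial_xV_1\le\epsilon|h'|\le Cx$. Lemma~\ref{L2} gives $V_1\le W$ at all times, and hence
\begin{equation}\label{VW}
V-W\le C\delta(1+x)^{-3}.
\end{equation}
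As $x\to0$, $V$ tends to $\tilde N$. Thus $\tilde N-N\le C\delta$.

Next, $\int V\,dx=\av{\lambda^{-1}}\int\tilde W\,dx\ge\int\tilde W\,dx$. With Eq.~(\ref{one}) this shows that
\[
\int(\tilde W-V)_+\,dx\le\int(V-\tilde W)_+\,dx\le C\delta .
\]
Adding Eq.~(\ref{VW}) gives $\int(\tilde W-W)_+\,dx\le C\delta$. We finish by exchanging the two solutions and using Eq.~(\ref{interp}).\eop

For the wave~(\ref{wave}) we have $|\theta-1|_t\le\mu^2/3$. Denote by the subscript Ko the solution without a wave. For $\mu\le1$, any $\Omega$ and any admissible data,
\begin{equation}\label{mu2}
\sup_{t\ge0}|M(t)-M_{\rm Ko}(t)|\le C\mu^2,\qquad\sup_{t\ge0}\int_0^\infty|n-n_{\rm Ko}|\,x^2dx\le C\mu .
\end{equation}

\noindent{\it Remark.} Here $n_{\rm Ko}$ solves the full equation~(\ref{ko}), of which the Zel'dovich--Levich formula is an approximation. By Eq.~(\ref{mu2}), any condensate that forms without the wave also forms with a sufficiently weak wave. The bound $n\le Kx^{-2}$ excludes a term in $x^{-3}$. Large pointwise differences in a thin layer near $x=0$, such as a shift of the onset time may produce, are not excluded.

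\head{Sustained oscillations}
By Lemma~\ref{L1}, the limit $N_\infty=\lim_{t\to\infty}N(t)$ exists. It is a non-decreasing, $1$-Lipschitz function of $u(0)\in L^1$. To find the final state we replace the free energy by the $L^1$ distance, as Osher and Ralston~\cite{OR} did for travelling waves.

\begin{theorem}\label{T2}
{\rm(a)} For any $\theta$ and any two solutions, $\|u(t)-\tilde u(t)\|\to|N_\infty-\tilde N_\infty|$.

{\rm(b)} Let $\theta$ have period $\tau$. There is a number $N_c\ge2\zeta(3)(\min\theta)^3$, depending only on $\theta$, with the following properties. For each $N\in[0,N_c]$ there is exactly one admissible $\tau$-periodic solution $U_N$ with photon number $N$, and for $N>N_c$ there is none. The $U_N$ increase pointwise with $N$. Every solution with admissible data satisfies $\|u(t)-U_{N_\infty}(t)\|\to0$, and
\begin{equation}\label{Ninf}
\int_0^\infty\min\{u(0),U_{N_c}(0)\}\,dx\le N_\infty\le\min\{N(0),N_c\}.
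\end{equation}
In particular, condensation begins at a finite time if $N(0)>N_c$, and never occurs if $u(0)\le U_{N_c}(0)$.
\end{theorem}

\noindent{\it Proof.} (a) The distance decreases to a limit $\ell$. Choose $t_k\to\infty$ so that $u(t_k)\to u^*$ and $\tilde u(t_k)\to\tilde u^*$ in $\U$, and $\theta(t_k+\cdot)\to\theta^*$ uniformly on $[0,1]$. Consider the solutions with coefficient $\theta^*$ and data $u^*$, $\tilde u^*$. By Lemma~\ref{L1}(ii) and Theorem~\ref{T1}, their distance equals $\ell$ at both $t=0$ and $t=1$. So $u^*$ and $\tilde u^*$ are ordered, and $\ell=|N_\infty-\tilde N_\infty|$.

(b) Applying (a) to $u(t)$ and $u(t+\tau)$ gives $\|u(t+\tau)-u(t)\|\to0$. A limit point of $u(k\tau)$ is therefore the initial value of a periodic solution $U$. The distance $\|u-U\|$ is non-increasing and tends to zero along a subsequence, so it tends to zero.

A periodic solution has constant $N$, so it vanishes at $x=0$ for almost all $t$. Two periodic solutions stay at a constant distance, which by (a) is the difference of their photon numbers. Hence they are ordered, and they coincide if their numbers agree.

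Let $N_c$ be the value of $N_\infty$ for $u(0)=S$. Any admissible spectrum is an $L^1$ limit of admissible spectra of bounded support. By Lemma~\ref{L1}(i), applied with a larger $K$, the solutions with such data eventually lie below $S$. Thus $N_c$ is the maximum of $N_\infty$ over all admissible data, and does not depend on $b$ or $K$. Its lower bound follows from Eq.~(\ref{floor}) with $\theta_-=\min\theta$ and $u(0)=B_{\theta_-,0}$.

A solution that starts below $U_{N_c}(0)$ stays below $U_{N_c}$, and so loses no photons. The initial value $(N/N_c)U_{N_c}(0)$ then yields $U_N$. The initial value $\min\{u(0),U_{N_c}(0)\}$ yields the lower bound in Eq.~(\ref{Ninf}).\eop

Suppose that $\theta\equiv T$ is constant. By uniqueness each $U_N$ equals its time translates, so it is stationary. Its flux is constant and integrable, hence zero. Thus $N_c=2\zeta(3)T^3$, and we recover the convergence theorem of~\cite{BILLP} for admissible data. Taking two different constants and $u(0)=S$ shows that the linear bound on $M-\tilde M$ in Eq.~(\ref{stab}) cannot be improved.

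For the wave~(\ref{wave}), with any fixed $\mu$, we can evaluate $N_c$ in two limits.
\begin{itemize}
\item {\it Fast oscillations}, the case of physical interest. The mean of $\theta$ is $\bar\theta=1+\mu^2/6$, and $|\theta-\bar\theta|_t\le\mu^2/(6\Omega)$. Theorem~\ref{T1} with $u(0)=S$ gives
\begin{equation}\label{fast}
\left|N_c-2\zeta(3)(1+\mu^2/6)^3\right|\le C\mu^2/\Omega .
\end{equation}
For a fixed large $\Omega$ and $\mu\le1$, this implies $N_c-2\zeta(3)\ge\frac12\zeta(3)\mu^2$. So the order $\mu^2$ in Eq.~(\ref{mu2}) is exact.

Now take the Zel'dovich--Levich data $u(0)=B_{T_{\rm ph},0}$, which lie either above or below $B_{\bar\theta,0}$. For the constant coefficient $\bar\theta$, Eq.~(\ref{Ninf}) then determines $N_\infty$. By Theorem~\ref{T1}, the final condensate in the presence of the wave is
\begin{equation}\label{ZLmass}
M(\infty)=2\zeta(3)\left[T_{\rm ph}^3-(1+\mu^2/6)^3\right]_++O(\mu^2/\Omega),
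\end{equation}
uniformly for bounded $\mu$ and $T_{\rm ph}$.

\item {\it Slow oscillations.} Take $u(0)=S$ and fix a time $L$. Since $|\theta-1|_L\le\mu^2\Omega^2L^2/3$, Theorem~\ref{T1} gives
\[
2\zeta(3)\le N_c\le N(L)\le N_{\rm Ko}(L)+C\mu^2\Omega^2L^2 .
\]
Letting $\Omega\to0$ and then $L\to\infty$, we find $N_c\to2\zeta(3)$. In this limit the minimum of $\theta$ fixes the critical number, because photons lost in the cold phase do not return.
\end{itemize}

\head{Oscillations damped by the photons}
We now let the radiation act on the plasma. Isotropic photons cause friction and diffusion of the electron momentum~\cite{ZL2}. At infinite wavelength the Vlasov equation becomes
\[
f_t-\Omega\xi\,\partial_{p_1}f=\frac1{3\gamma}\nabla_{\mathbf p}\cdot\left(4E\,\mathbf pf+Q\nabla_{\mathbf p}f\right).
\]
Here $\xi$ is the scaled electric field and $\gamma=\pi^2n_e(\hbar c/kT_e)^3$, with $n_e$ the electron density. A Maxwellian with drift $v(t)\mathbf e_1$ and temperature $T(t)$ is an exact solution if $v$ and $T$ obey the moment equations. Together with Amp\`ere's law, these close Eq.~(\ref{main}):
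\begin{equation}\label{closed}
\theta=T+\frac{v^2}3,\qquad\frac{3\gamma}2\dot T=Q-4TE,\qquad\dot v=-\Omega\xi-\frac{4E}{3\gamma}v,\qquad\dot\xi=\Omega v .
\end{equation}
By Lemma~\ref{L1}(iii), the total energy
\[
H=E+\frac{3\gamma}2T+\frac\gamma2(v^2+\xi^2)
\]
is conserved. Define $T_*>0$ by $\pi^4T_*^4/15+3\gamma T_*/2=H$.

\begin{theorem}\label{T3}
Let $\gamma,\Omega,T(0)>0$, let $v(0)$ and $\xi(0)$ be arbitrary, and let $u(0)\ne0$ be admissible. Then Eqs.~(\ref{main}) and~(\ref{closed}) have a unique global solution with $T>0$. The wave amplitudes $v$ and $\xi$ decay exponentially, $T\to T_\infty>0$, and $u\to B_{T_\infty,\alpha}$ in $L^1$. The pair $(T_\infty,\alpha)$ is the only one with photon number $N_\infty$ and total energy $H$. Moreover,
\begin{equation}\label{crit}
M(\infty)\ge N(0)-2\zeta(3)T_*^3 .
\end{equation}
\end{theorem}

\noindent{\it Proof.} {\it Temperature bounds.} Splitting the integral for $E$ at $x=r$ gives $E\le r^{3/2}Q^{1/2}+Q/r$. With $r=Q^{1/5}$ this is $E\le2Q^{4/5}$, so $Q\ge\frac25E^{5/4}$. The thermal energy $E+3\gamma T/2$ has derivative $4Ev^2/3\ge0$, so it stays above its initial value $e_0$. Put
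\[
T_m=\min\left\{T(0),\ \frac{e_0}{3\gamma},\ \frac1{10}\Bigl(\frac{e_0}2\Bigr)^{1/4}\right\}.
\]
If $T<T_m$, then $E>e_0/2$ and $Q>4TE$, so $\dot T>0$. Consequently $T_m\le T\le\theta\le2H/(3\gamma)$. We fix $\theta_-=T_m/2$ and $\theta_+=H/\gamma$, and then choose $\U$ to contain $u(0)$.

\smallskip{\it Existence and uniqueness.} Given $\theta$, solve Eq.~(\ref{main}) and then the linear equations for $v$ and $\xi$. Let $\Phi[\theta]$ be the function $2(H-E)/(3\gamma)-\xi^2/3$, truncated to $[\theta_-,\theta_+]$. Its Lipschitz constant is bounded independently of $\theta$, because $\dot E$ is bounded and $v^2+\xi^2$ does not increase. Theorem~\ref{T1} gives
\[
|E(t)-\tilde E(t)|\le\|W(t)-\tilde W(t)\|\le C\int_0^t|\theta-\tilde\theta|\,dt' .
\]
On a bounded time interval, $|\Phi[\theta]-\Phi[\tilde\theta]|$ obeys a bound of the same form. So an iterate of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point. As long as the truncation is inactive, $T=\theta-v^2/3$ satisfies Eq.~(\ref{closed}). The temperature bounds then show that the truncation never becomes active. Conversely, every solution gives a fixed point of $\Phi$, by conservation of $H$.

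\smallskip{\it Damping.} Eq.~(\ref{floor}) gives $N_\infty>0$. Since $u\le K$, we have $N_\infty^2/(2K)\le E\le H$. The friction coefficient in Eq.~(\ref{closed}) thus lies between two positive constants. For small $\epsilon>0$, the positive quadratic form $v^2+\xi^2+\epsilon v\xi$ has derivative at most a negative constant times itself. This proves exponential decay.

\smallskip{\it Entropy.} We use the Bose entropy, as in~\cite{CL,BILLP}, and add that of the electrons. For $t>0$ we have $u>0$ by the strong maximum principle. Put
\[
\sigma=x^2\left[(1+n)\ln(1+n)-n\ln n\right],\quad\varphi=\ln(1+1/n),\quad G=x^2u+u^2 .
\]
Then $\partial_u\sigma=\varphi$ and $J_\theta=G(1-\theta\varphi_x)$. Also $\int G\varphi_x\,dx=-\int x^4n_x\,dx=4E$. From $\ln(1+z)\le\sqrt z$ we get $u\varphi\le x\sqrt u$ and $0\le\sigma\le2x\sqrt u$. With the cutoffs of Lemma~\ref{L1},
\[
\frac d{dt}\int\chi_j\sigma=\int\chi_j\left(\theta G\varphi_x^2-G\varphi_x\right)-\int\chi_j'\varphi J_\theta .
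\]
Since $\varphi J_\theta=\theta x^4\partial_x(\sigma/x^2)+\varphi G$, the last integral equals
\[
-\theta\int(4x\chi_j'+x^2\chi_j'')\sigma+\int\chi_j'(x^2+u)u\varphi .
\]
This tends to zero uniformly in $t$, by the bounds above and $u\le S$. We integrate in time and let $j\to\infty$, using monotone convergence for $I=\int G\varphi_x^2\,dx$. The total entropy $\Sigma=\int\sigma\,dx+\frac32\gamma\ln T$ then satisfies, in integrated form,
\[
\dot\Sigma=\theta I-8E+\frac QT\ \ge\ TI-8E+\frac QT=\int\frac{J_T[u]^2}{TG}\,dx\ \ge\ \frac{\|J_T[u]\|^2}{TQ}.
\]
Since $\Sigma$, $T$ and $Q$ are bounded, $\int_0^\infty\|J_T[u]\|^2dt<\infty$.

\smallskip{\it Convergence.} For a smooth $\phi$ of compact support in $(0,\infty)$, the function $t\mapsto\int\phi J_T[u]\,dx$ is square integrable. It is uniformly continuous by Lemma~\ref{L1}(iii), so it tends to zero. Every limit point of $(u,T)$ therefore solves $J_T[u]=0$. It has the form $(B_{T,\alpha},T)$, with photon number $N_\infty$ and $E+3\gamma T/2=H$.

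Consider two Bose--Einstein spectra $B_1$, $B_2$ with $T_1<T_2$ and $N_1\le N_2$. The exponents $x/T_i+\alpha_i$ are affine in $x$, so $B_2-B_1$ has the sign of $x-x_0$ for some $x_0\ge0$. Hence
\[
E_2-E_1>x_0(N_2-N_1)\ge0 ,
\]
and $B_2$ has the larger total energy. It follows that $N_\infty$ and $H$ determine $T$, and then $\alpha$. The limit point is thus unique, and compactness gives convergence.

Finally, suppose that $N_\infty>2\zeta(3)T_*^3$. Then $T_\infty>T_*$. The same comparison, with $B_1=B_{T_*,0}$, shows that the final total energy exceeds $H$. This contradiction proves Eq.~(\ref{crit}).\eop

Take $u(0)=B_{T_{\rm ph},0}$, $T(0)=1$ and $v(0)^2+\xi(0)^2=\mu^2$. Then
\[
H=\frac{\pi^4T_{\rm ph}^4}{15}+\frac{3\gamma}2\Bigl(1+\frac{\mu^2}3\Bigr),
\]
so $T_*<T_{\rm ph}$ exactly when $T_{\rm ph}>1+\mu^2/3$. Under this condition, Eq.~(\ref{crit}) shows that condensation begins at a finite time and that $M(\infty)\ge2\zeta(3)(T_{\rm ph}^3-T_*^3)>0$. This holds for every electron density and every $\Omega$.

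\head{Conclusion}
For isotropic radiation and a plasma wave of infinite wavelength, the instability suggested in~\cite{EC1,EC2} occurs neither in the condensate mass nor in the $L^1$ norm of the spectrum. The mass obeys
\[
M(t)=M_{\rm Ko}(t)+O(\mu^2)\qquad\text{uniformly for }0\le t<\infty ,
\]
and the order is exact. A sustained wave leads to a periodic spectrum, and Eq.~(\ref{ZLmass}) gives the condensate produced by Planck radiation. A wave that exchanges energy with the photons dies out, and condensation survives at least when $T_{\rm ph}/T_e>1+\mu^2/3$. We have not obtained rates for the convergence of the spectrum in Theorems~\ref{T2} and~\ref{T3}. Finite wavelengths, anisotropy of the radiation and absorption are not covered.

\end{document}
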